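\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{ex}[theo]{Example}
\theoremstyle{remark}
\newtheorem{re}[theo]{Remark}
\newtheorem{notations}[theo]{Notations}
\newtheorem{definition}[theo]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}

\title[Fully idempotent, fully bounded rings]{Fully idempotent, fully bounded rings are von Neumann regular}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We answer a recent question by proving that a fully idempotent, fully right bounded ring is von Neumann regular. More precisely, the following conditions on a ring $R$ are equivalent: (a) $R$ is fully idempotent and fully right bounded; (b) $R$ is right weakly regular and its right primitive factor rings have nonzero socle; (c) $R$ is regular and its prime factor rings have nonzero socle; (d) $R$ is regular and each of its nonzero factor rings has a nonzero abelian idempotent. No chain condition or countability hypothesis is needed. Two constructions show that neither half of (b) can be relaxed in the obvious way. There is a non-regular, fully idempotent domain whose right primitive factor rings are division rings. Over any field, there is a non-regular, right weakly regular algebra whose right primitive factor rings are all regular; no countable ring has these last properties.
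\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

A ring is \emph{fully idempotent} if $I^2=I$ for each of its ideals $I$. Von Neumann regular rings have this property, and a commutative ring which has it is regular. In general the two notions are far apart, since all simple rings are fully idempotent. The problem is then to decide how much commutativity is needed in order to recover regularity.

Armendariz and Fisher \cite{AF} proved that a polynomial identity is enough. Fisher and Snider \cite{FS} showed that a fully idempotent ring is regular if all its prime factor rings are regular. Primitive factor rings are usually easier to control than prime ones, and for them there is a result under a stronger, one-sided hypothesis: a right weakly regular ring whose right primitive factor rings are artinian is regular (see \cite{Bac1}). Here $R$ is \emph{right weakly regular} if $a\in aRaR$ for every $a\in R$, that is, if its right ideals are idempotent \cite{Ram}. Right $V$-rings are examples \cite{MV}.

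The usual ring theoretical substitute for a polynomial identity is full boundedness. A prime ring is \emph{right bounded} if each of its essential right ideals contains a nonzero ideal, and a ring is \emph{fully right bounded} if all its prime factor rings are right bounded. In \cite[Proposition 11.1]{FP} it is shown that all factor rings of a fully idempotent, fully right bounded ring are semiprimitive, and in Section 12 of the same paper the following question is asked:
\begin{quote}
\emph{Is every fully idempotent, fully right bounded ring von Neumann regular?}
\end{quote}

Our main result, Theorem \ref{main}, gives a positive answer and identifies the rings in question. They are the regular rings whose prime factor rings have nonzero socle; equivalently, they are the right weakly regular rings whose right primitive factor rings have nonzero socle. In particular, full boundedness is a left-right symmetric condition on fully idempotent rings. Since PI rings are fully bounded, and simple artinian rings have nonzero socle, the regularity criteria of \cite{AF} and \cite{Bac1} are both special cases. The theorem is an algebraic counterpart of the characterization of $C^*$-algebras of type I due to Glimm \cite{Glimm} and, without separability, to Sakai \cite{Sakai}.

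A right primitive, right bounded ring has a minimal right ideal, since a maximal right ideal which contains no nonzero ideal cannot be essential. The difficulty lies with the other prime factor rings. A prime ring need not be primitive even when it is regular \cite{Dom,ABR}, and information on the primitive factor rings does not in general pass to the prime ones. Our two constructions make this precise: in the theorem of Fisher and Snider, ``prime'' cannot be replaced by ``right primitive'', not even for right weakly regular rings.

The paper consists of six sections. In Section \ref{s:prel} we collect two ways of producing prime ideals in a fully idempotent ring. Section \ref{s:ann} contains the step in which boundedness is combined with idempotency: we show that an inclusion $r(b)\subseteq r(a)$ of right annihilators forces $a\in RbR$. In Section \ref{s:count} we deal with prime rings whose nonzero ideals have a countable base. The general case is reduced to that one in Section \ref{s:main}, by a descent in the spirit of Glimm's halving argument; there we prove the main theorem and draw some consequences. Sections \ref{s:domain} and \ref{s:example} are devoted to the two constructions.

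We end with our conventions. Rings have an identity unless we say otherwise, and ``ideal'' means two-sided ideal. An element $a$ of a ring $R$ is \emph{regular} if $a\in aRa$. We write $r(a)$ for the right annihilator of $a$ and, if $I$ is an ideal, we set
\[
(I:a)=\{x\in R\mid ax\in I\}.
\]
An idempotent $e$ is \emph{abelian} if $eRe$ has no nonzero nilpotent elements. The poset of prime ideals of $R$ is denoted by $\Spec R$. Our general references are \cite{Good} for regular rings and \cite{GW} for Goldie's theorem and Ore localization.

\section{Some preliminary facts on fully idempotent rings.}\label{s:prel}

A ring is fully idempotent if and only if all its factor rings are semiprime. If this is the case, then
\begin{equation}\label{e:meet}
IJ=I\cap J=JI\qquad\text{for all ideals $I,J$},
\end{equation}
because $I\cap J=(I\cap J)^2$. Right weakly regular rings are fully idempotent. Full idempotency, right weak regularity and full right boundedness all pass to factor rings.

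We shall use the following standard facts freely. The right and the left socle of a semiprime ring coincide, and their elements are regular. The socle of a prime ring is contained in every nonzero ideal, as well as in every essential right ideal. Finally, if $a-axa$ is regular for some $x$, then $a$ is regular.

\begin{lem}\label{l:chain}
Let $H$ be an ideal of a fully idempotent ring $R$ and let $(a_n)_{n\ge0}$ be a sequence in $R\setminus H$ such that $a_{n+1}\in Ra_nR$ for all $n$. Then there is a prime ideal $P\supseteq H$ with the following properties:
\begin{enumerate}
\item $P$ contains no $a_n$;
\item every ideal which properly contains $P$ contains $a_n$ for all large $n$.
\end{enumerate}
\end{lem}
\begin{proof}
By Zorn's Lemma there is an ideal $P\supseteq H$ which is maximal with respect to (1), and (2) follows. If two ideals $I,J$ properly contain $P$, then some $a_n$ lies in $I\cap J=IJ$. Thus $IJ\not\subseteq P$ and $P$ is prime.
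\end{proof}

The next lemma is the argument of Fisher and Snider \cite{FS}. We recall it because we need a little more than the statement of their theorem.

\begin{lem}\label{l:FS}
Let $R$ be a fully idempotent ring. If every prime factor ring of $R$ either is regular or has nonzero socle, then $R$ is regular.
\end{lem}
\begin{proof}
Suppose that $a\in R$ is not regular and choose, by Zorn's Lemma, an ideal $P$ maximal among those modulo which $a$ is not regular. If $I,J$ are ideals which properly contain $P$, there are $x,y\in R$ such that $a-axa\in I$ and $a-aya\in J$. Then
\[
a-a(x+y-xay)a=(a-axa)(1-ya)=(1-ax)(a-aya)
\]
belongs to $I\cap J=IJ$ but not to $P$. Therefore $P$ is prime. Since $R/P$ is not regular, it has nonzero socle. By the maximality of $P$, the image of $a-aza$ belongs to this socle for some $z\in R$, and so it is regular. Hence $a$ is regular modulo $P$, a contradiction.
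\end{proof}

\section{Right annihilators versus two-sided ideals.}\label{s:ann}

We first show that, in the prime case, the annihilator of a given element is not enlarged by factoring out a suitable small ideal.

\begin{lem}\label{l:small}
Let $R$ be a prime, fully idempotent, right bounded ring. Given $b\in R$ and a nonzero ideal $H$, there is a nonzero ideal $I\subseteq H$ such that
\[
(I:b)=I+r(b).
\]
\end{lem}
\begin{proof}
Choose a right ideal $C$ such that $bR\oplus C$ is essential. This right ideal contains a nonzero ideal, whose intersection $I$ with $H$ is nonzero because $R$ is prime. We have
\[
I=I^2\subseteq(bR\oplus C)I\subseteq bI\oplus C,
\]
whence $bR\cap I=bI$. Thus, if $bx\in I$, then $bx=by$ for some $y\in I$ and $x\in I+r(b)$. The other inclusion is clear.
\end{proof}

\begin{pro}\label{p:ann}
Assume that the ring $R$ is either right weakly regular, or fully idempotent and fully right bounded. Then, for all $a,b\in R$,
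\begin{equation}\label{e:ann}
r(b)\subseteq r(a)\quad\text{implies}\quad a\in RbR.
\end{equation}
\end{pro}
\begin{proof}
Let $r(b)\subseteq r(a)$. If $R$ is right weakly regular, then $b=be$ for some $e\in RbR$. Hence $a(1-e)=0$ and $a=ae\in RbR$.

Now let $R$ be fully idempotent and fully right bounded, and suppose that $a\notin RbR$. Lemma \ref{l:chain}, applied to a constant sequence, gives a prime ideal $M$ such that $b\in M$ and $a\notin M$. Let us call an ideal $I$ \emph{admissible} if
\[
I\subseteq M\quad\text{and}\quad(I:b)\subseteq(I:a).
\]
The zero ideal is admissible, and so is the union of a chain of admissible ideals. Hence there is a maximal admissible ideal. After factoring it out, all our hypotheses on $R,M,a,b$ are preserved and, in addition, \emph{zero is the only admissible ideal}.

We claim that $R$ is now prime. Given an ideal $J$, consider the ideal $J^{\perp}=\{x\in R\mid xJ=0\}$. If $bx\in J^{\perp}$, then $xJ\subseteq r(b)\subseteq r(a)$ and so $ax\in J^{\perp}$. Consequently
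\begin{equation}\label{e:perp}
J^{\perp}\subseteq M\quad\text{implies}\quad J^{\perp}=0.
\end{equation}
Since $J^{\perp\perp}J^{\perp}=0$ and $M$ is prime, one of $J^{\perp}$ and $J^{\perp\perp}$ is contained in $M$, and hence is zero by \eqref{e:perp}. But $J\subseteq J^{\perp\perp}$ by \eqref{e:meet}. Thus $J^{\perp}=0$ whenever $J\ne0$, which proves the claim. In particular $R$ is right bounded.

Since $a\ne0$ and $r(b)\subseteq r(a)$, we have $b\ne0$, so that $M\ne0$. By Lemma \ref{l:small} there is a nonzero ideal $I\subseteq M$ for which
\[
(I:b)=I+r(b)\subseteq I+r(a)\subseteq(I:a).
\]
This is a nonzero admissible ideal, a contradiction.
\end{proof}

\section{Prime rings having a countable base of ideals.}\label{s:count}

\begin{definition}
We say that a prime ring has a \emph{countable base} if there is a sequence $(I_n)_{n\ge0}$ of nonzero ideals, not necessarily distinct, such that every nonzero ideal contains some $I_n$.
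\end{definition}

Countable prime rings have a countable base. So do the prime rings which have a smallest nonzero ideal, and the rings $R/P$ provided by Lemma \ref{l:chain}.

\begin{pro}\label{p:bounded}
Let $R$ be a prime, fully idempotent and fully right bounded ring. If $R$ has a countable base, then $\Soc(R)\ne0$.
\end{pro}
\begin{proof}
Let $(I_n)$ be a base and suppose that $\Soc(R)=0$.

Assume first that $R$ contains an infinite direct sum $\bigoplus_{n\ge0}U_n$ of nonzero right ideals. As $R$ is prime, $A_n=U_nI_n$ is a nonzero right ideal contained in $U_n\cap I_n$. Since $A_n$ is not semisimple, it has a proper essential submodule $B_n$. Choose a right ideal $C$ such that $(\bigoplus_nA_n)\oplus C$ is essential. Then
\[
E=\Bigl(\bigoplus_nB_n\Bigr)\oplus C
\]
is an essential right ideal, and $E\cap A_n=B_n\ne A_n$ for every $n$. Thus $E$ contains no $I_n$, which contradicts right boundedness.

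Therefore $R_R$ has finite uniform dimension. Moreover $R$ is right nonsingular: if $r(z)$ is essential, then $zI=0$ for some nonzero ideal $I$, whence $z=0$. So $R$ is a prime right Goldie ring. By Goldie's theorem every nonzero ideal, being essential as a right ideal, contains an element $b$ with $r(b)=0$. Taking $a=1$ in \eqref{e:ann} we get $RbR=R$, so that $R$ is simple. A simple, right bounded ring has no proper essential right ideal, hence it is semisimple. This contradicts $\Soc(R)=0$.
\end{proof}

For regular rings the following result goes back to Fisher and Snider \cite{FS2}.

\begin{pro}\label{p:primitive}
A prime, right weakly regular ring $R$ with a countable base is right primitive.
\end{pro}
\begin{proof}
Let $(I_n)$ be a base. Set $b_0=1$ and choose recursively $0\ne b_{n+1}\in I_nb_n$. By weak regularity $b_{n+1}=b_{n+1}e_n$ for some $e_n\in I_n$. The right ideals $r(b_n)$ are proper and form an ascending chain, so they lie in one maximal right ideal $M$. Since $1-e_n\in r(b_{n+1})\subseteq M$, no $I_n$ is contained in $M$. Hence the simple module $R/M$ is faithful.
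\end{proof}

\begin{cor}\label{c:countable}
A countable, right weakly regular ring is regular if its right primitive factor rings are regular.
\end{cor}
\begin{proof}
Combine Proposition \ref{p:primitive} with Lemma \ref{l:FS}.
\end{proof}

\section{The regularity theorem.}\label{s:main}

The next lemma allows us to dispense with countability.

\begin{lem}\label{l:descent}
Let $R$ be a prime and fully idempotent ring. Assume that every prime factor ring of $R$ which has a countable base has nonzero socle. Then there is a nonzero $a\in R$ such that $r(b)=r(a)$ for every nonzero $b\in Ra$.
\end{lem}
\begin{proof}
Suppose that there is no such element. We define nonzero elements $a_n$, together with elements $t_n$, starting from $a_0=1$. Given $a_n$, there are a nonzero $b\in Ra_n$ and an element $t_n$ such that $bt_n=0$ and $a_nt_n\ne0$. Since $R$ is prime, we can choose $0\ne a_{n+1}\in a_nt_nRb$. Then
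\begin{equation}\label{e:descent}
a_{n+1}\in Ra_n,\qquad a_{n+1}t_n=0,\qquad a_{n+1}\in a_nt_nR.
\end{equation}
Let $P$ be the prime ideal given by Lemma \ref{l:chain} for this sequence and $H=0$, and let bars denote images in $\overline R=R/P$. The ring $\overline R$ has a countable base, so its socle is nonzero and contains some $\overline a_m$. Thus $\overline R/r(\overline a_m)\simeq\overline a_m\overline R$ has finite length.

On the other hand $r(\overline a_n)\subseteq r(\overline a_{n+1})$ and $\overline t_n\in r(\overline a_{n+1})$ by the first two relations in \eqref{e:descent}. The third one, together with $a_{n+1}\notin P$, shows that $\overline t_n\notin r(\overline a_n)$. So we have an infinite strictly ascending chain
\[
r(\overline a_m)\subsetneq r(\overline a_{m+1})\subsetneq\cdots,
\]
which is impossible.
\end{proof}

\begin{theo}\label{main}
For a ring $R$ the following conditions are equivalent:
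\begin{enumerate}
\item $R$ is fully idempotent and fully right bounded.
\item $R$ is right weakly regular and every right primitive factor ring of $R$ has nonzero socle.
\item $R$ is regular and every prime factor ring of $R$ has nonzero socle.
\item $R$ is regular and every nonzero factor ring of $R$ contains a nonzero abelian idempotent.
\end{enumerate}
They are also equivalent to the left-hand versions of \textup{(1)} and \textup{(2)}.
\end{theo}
\begin{proof}
(1)$\Rightarrow$(3) and (2)$\Rightarrow$(3). Both hypotheses pass to factor rings and imply full idempotency. In view of Lemma \ref{l:FS}, it is enough to prove that $\Soc(R)\ne0$ when $R$ is prime.

Every prime factor ring of $R$ with a countable base has nonzero socle: this is Proposition \ref{p:bounded} in case (1), and follows from Proposition \ref{p:primitive} in case (2). Thus there is an element $a$ as in Lemma \ref{l:descent}. Let $J$ be any nonzero ideal and choose $0\ne b\in Ja$. Then $r(b)=r(a)$, and Proposition \ref{p:ann} gives $a\in RbR\subseteq J$. We conclude that $RaR$ is the smallest nonzero ideal of $R$. In particular $R$ itself has a countable base, and so $\Soc(R)\ne0$.

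(3)$\Rightarrow$(1) holds because the socle is an ideal contained in every essential right ideal, while (3)$\Rightarrow$(2) is clear.

(3)$\Rightarrow$(4). We may assume that $R\ne0$ and, for a contradiction, that $R$ has no nonzero abelian idempotent. Given a nonzero idempotent $e$, there is a nonzero $z\in eRe$ with $z^2=0$. Write $z=zyz$ with $y\in eRe$ and put $f=yz$. Then $f$ is a nonzero idempotent of $eRe$ and $fR\simeq zR$. Moreover $fR\cap zR\subseteq fR\cap r(z)=0$. By regularity, $fR\oplus fR$ is isomorphic to a direct summand of $eR$.

Hence there are nonzero idempotents $e_n$ such that $e_{n+1}\in e_nRe_n$ and $e_{n+1}R\oplus e_{n+1}R$ is isomorphic to a direct summand of $e_nR$. Apply Lemma \ref{l:chain} to this sequence, with $H=0$, and set $\overline R=R/P$. By (3), the socle of $\overline R$ contains some $\overline e_m$, so that $\overline e_m\overline R$ has finite length. But for every $k$ this module contains a direct sum of $2^k$ copies of $\overline e_{m+k}\overline R\ne0$, a contradiction.

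(4)$\Rightarrow$(3). Let $e$ be a nonzero abelian idempotent of a prime factor ring $\overline R$. The ring $e\overline Re$ is prime and has no nonzero nilpotent elements, so it is a domain. Being regular, it is a division ring, and $e\overline R$ is a minimal right ideal.

The last statement follows from the left-right symmetry of (3).
\end{proof}

Since right $V$-rings are right weakly regular \cite{MV}, we obtain at once the following result.

\begin{cor}
A right $V$-ring whose right primitive factor rings have nonzero socle is regular.
\end{cor}

We can also describe the prime spectra of our rings. Recall that a poset is \emph{artinian} if it satisfies the descending chain condition.

\begin{cor}
If $R$ is fully idempotent and fully right bounded, then the following properties hold:
\begin{enumerate}
\item Every prime ideal of $R$ is right and left primitive.
\item Two simple right $R$-modules with the same annihilator are isomorphic.
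\item $\Spec R$ is artinian.
\end{enumerate}
Conversely, every nonempty artinian poset with a finite cofinal subset is isomorphic to $\Spec R$ for some such ring $R$.
\end{cor}
\begin{proof}
A prime ring with nonzero socle is primitive on both sides, and each of its faithful simple right modules is isomorphic to any given minimal right ideal. This gives (1) and (2). If $P_0\supsetneq P_1\supsetneq\cdots$ were prime ideals, then $P=\bigcap_nP_n$ would be prime. The nonzero socle of $R/P$ would lie in every $P_n/P$, which is absurd.

For the converse, a field takes care of the poset with one element. Baccella \cite{Bac2} proved that any artinian poset with at least two elements and a finite cofinal subset is the poset of primitive ideals of a semiartinian regular ring. Such a ring satisfies condition (3) of Theorem \ref{main}, and its prime ideals are primitive by (1).
\end{proof}

\section{A fully idempotent domain whose right primitive factor rings are division rings.}\label{s:domain}

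In condition (2) of Theorem \ref{main} weak regularity cannot be replaced by full idempotency, not even if all factor rings are semiprimitive. We show this by means of a skew version of Nagata's ring $S(x)$. The device of removing ideals with an automorphism which rescales a valuation is familiar from the theory of chain rings (see \cite{Mat}); here the Frobenius map rescales infinitely many valuations at once.

\begin{ex}\label{ex:domain}
There is a countable semiprimitive domain $R$, which is not a division ring, with the following properties:
\begin{enumerate}
\item Every maximal right ideal of $R$ is two-sided.
\item If $J$ is a nonzero proper ideal, then $R/J$ is a finite product of division rings.
\end{enumerate}
In particular $R$ is fully idempotent and its right primitive factor rings are division rings, but $R$ is not regular.
\end{ex}
\begin{proof}
Given a prime number $p$, let $S=\bigcup_n\mathbb F_p[t^{1/p^n}]$ and let $\sigma$ be the automorphism $s\mapsto s^p$ of $S$. The ring $S$ is a B\'ezout domain, purely inseparable over $\mathbb F_p[t]$. Hence its maximal ideals have zero intersection, and each nonzero proper radical ideal is a finite intersection of maximal ideals. Note that $\sigma(\m)=\m$ for every maximal ideal $\m$.

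Consider the Ore domain $A=S[x;\sigma]$, where $xs=\sigma(s)x$. For every maximal ideal $\m$ we have the Ore domain $A/\m A=(S/\m)[x;\sigma]$. Therefore
\[
\Sigma=A\setminus\bigcup_{\m}\m A
\]
is multiplicatively closed. A polynomial belongs to $\Sigma$ exactly when its coefficients generate the unit ideal of $S$, no matter on which side they are written. As $S$ is B\'ezout, every nonzero element of $A$ belongs both to $S\Sigma$ and to $\Sigma S$.

We claim that $\Sigma$ is a right Ore set. Given $f\in\Sigma$ and $0\ne g\in A$, there are nonzero $g_1,h\in A$ such that $fg_1=gh$. Write $g_1=g_0s'$ and $h=h_0s$, with $g_0,h_0\in\Sigma$ and $s,s'\in S$. From $(fg_0)s'=(gh_0)s$ and $fg_0\in\Sigma$ we infer, by comparing right-hand coefficients, that $s'=s''s$ for some $s''\in S$. Thus $f(g_0s'')=gh_0$, as claimed.

Let $R=A\Sigma^{-1}$. Every element of $R$ has the form $su$, where $s\in S$ and $u$ is a unit of $R$. Moreover $sR\cap S=sS$ for all $s\in S$. Indeed, if $s'=sgf^{-1}$ with $s'\in S$, $g\in A$ and $f\in\Sigma$, then $s'f=sg$, and left-hand coefficients show that $s'\in sS$. Since $S$ is B\'ezout, it follows that $\mathfrak a\mapsto\mathfrak aR$ is an isomorphism from the lattice of ideals of $S$ to the lattice of right ideals of $R$, with inverse given by intersection with $S$. In particular $R$ is semiprimitive and is not a division ring, and its maximal right ideals are the $\m R$.

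The canonical map from $A$ to the division ring of fractions of $A/\m A$ extends to $R$. Its kernel is a proper ideal containing $\m R$, hence equals $\m R$. This proves (1).

Finally, let $J=\mathfrak aR$ be a nonzero proper ideal. Since $x$ is a unit of $R$ and $x^{-1}s^px=s$, the ideal $\mathfrak a$ is closed under $p$-th roots, so it is radical. Thus $J$ is a finite intersection of ideals $\m R$, and (2) follows from the Chinese Remainder Theorem.
\end{proof}

\section{Regular primitive factor rings are not enough.}\label{s:example}

By Corollary \ref{c:countable}, a countable, right weakly regular ring is regular as soon as its right primitive factor rings are. Theorem \ref{main} removes countability when those factor rings have nonzero socle. We now show that it cannot be removed when they are merely regular.

The construction has two steps. First we build a regular algebra $Q$ from simple rings $H_\beta$ without identity, indexed by an ordered set, the product of two of which falls into one of them. This layered pattern is the one used in \cite{Bac2}; here the ideals form a descending chain of length $\omega_1$. Next we pass to a subring $K+L$, where $L$ is a left ideal of $Q$, as is done in the theory of idealizers \cite{Rob} and of fully prime rings \cite{BT}. The control of simple modules by means of finite paths in an uncountable set follows the idea of \cite{ABR}.

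\begin{notations}
Let $K$ be a field and $\mathbb N=\{0,1,2,\dots\}$.
\begin{itemize}
\item $\Omega$ is the set of all functions $p\colon\omega_1\to\mathbb N$ with finite support. The \emph{level} of a nonzero $p$ is the greatest element of its support, and $W_\beta$ is the set of all elements of level $\beta$.
\item $p^{\beta,n}$ is obtained from $p$ by replacing its value at $\beta$ with $n$.
\item If $w\in W_\beta$ and $p\in\Omega$, then $w*p$ is the element of $\Omega$ which agrees with $w$ on $[0,\beta]$ and with $p$ above $\beta$.
\item $V=K^{\Omega}$, and $\one\in V$ is the constant function with value $1$. For $w\in W_\beta$, we let $C_w$ be the set of those $p$ which agree with $w$ on $[0,\beta]$, and $\delta_w\in V$ its characteristic function.
\item $\Phi_\beta$ is the space of all $\varphi\in V$ such that $\varphi(p)$ depends only on the restriction of $p$ to $[0,\beta]$ and, for every $p\in\Omega$,
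\begin{equation}\label{e:limit}
\varphi(p^{\beta,n})=\varphi(p^{\beta,0})\quad\text{for all but finitely many $n$}.
\end{equation}
\item For $\varphi\in\Phi_\beta$ and $w\in W_\beta$, we define $[\varphi,w]\in\End_K(V)$ by
\[
([\varphi,w]v)(p)=\varphi(p)\,v(w*p).
\]
These operators span a subspace $H_\beta$, and we set
\[
I_\alpha=\sum_{\alpha\le\beta<\omega_1}H_\beta,\qquad Q=K+I_0,
\]
where $K$ is identified with the scalar operators.
\end{itemize}
\end{notations}

The space $\Phi_\beta$ contains $\one$ and all $\delta_w$ with $w\in W_\beta$. By \eqref{e:limit}, an element of $\Phi_\beta$ which vanishes on $W_\beta$ is zero. Hence evaluation gives a pairing between $\Phi_\beta$ and the vector space $KW_\beta$ with basis $W_\beta$ which is nondegenerate on both sides.

\begin{lem}\label{l:Q}
$Q$ is a regular subalgebra of $\End_K(V)$ and each $I_\alpha$ is an ideal of $Q$.
\end{lem}
\begin{proof}
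Let $\varphi\in\Phi_\beta$, $w\in W_\beta$, $\psi\in\Phi_\gamma$ and $u\in W_\gamma$. A direct computation gives
\begin{equation}\label{e:product}
[\varphi,w][\psi,u]=
\begin{cases}
\psi(w)\,[\varphi,u*w]&\text{if $\gamma\le\beta$},\\
[\chi,u]&\text{if $\gamma>\beta$},
\end{cases}
\end{equation}
where $\chi(p)=\varphi(p)\psi(w*p)$. In the first case $u*w\in W_\beta$. In the second case $\chi\in\Phi_\gamma$, since neither $\varphi$ nor the substitution $p\mapsto w*p$ involves the coordinate $\gamma$. Thus $H_\beta H_\gamma\subseteq H_{\max\{\beta,\gamma\}}$, so that $Q$ is a subalgebra and $I_\alpha$ is an ideal.

Extend the symbol $[\varphi,w]$ linearly to $w\in KW_\beta$. A nonzero $h\in H_\beta$ can be written as $\sum_{i=1}^n[\varphi_i,z_i]$, with the $\varphi_i$ linearly independent and the $z_i$ linearly independent. By nondegeneracy there are $\psi_j\in\Phi_\beta$ dual to the $z_i$, and $y_j\in KW_\beta$ dual to the $\varphi_i$. If $k=\sum_j[\psi_j,y_j]$, then $hkh=h$ by \eqref{e:product}. So $H_\beta$ is a regular ring.

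Every element of $Q$ lies in a subalgebra $K+H_{\beta_1}+\dots+H_{\beta_n}$ with $\beta_1<\dots<\beta_n$. The ideals $H_{\beta_i}+\dots+H_{\beta_n}$ form a finite chain in this subalgebra, whose factors are homomorphic images of $K$ and of the $H_{\beta_i}$. Hence the subalgebra is regular, by \cite[Lemma 1.3]{Good}.
\end{proof}

We now consider
\[
L=\{q\in Q\mid q\one=0\},\qquad R=K+L=\{q\in Q\mid q\one\in K\one\}.
\]
Clearly $L$ is a left ideal of $Q$ and an ideal of the subalgebra $R$, with $R/L\simeq K$. If $w\in W_\beta$, then $[\one,w]\one=\one$, that is, $1-[\one,w]\in L$. Therefore
\begin{equation}\label{e:comax}
Q=L+QH_\beta\qquad\text{for every $\beta<\omega_1$}.
\end{equation}

\begin{lem}\label{l:ideal}
For every $c\in Q$, the set $LcQ$ of finite sums of products is an ideal of $Q$ which contains $c$.
\end{lem}
\begin{proof}
It is an ideal because $L$ is a left ideal. Let $c\ne0$ and choose $\gamma$ such that $c\in K+\sum_{\beta<\gamma}H_\beta$. Write each $p\in\Omega$ as $p'+p''$, where $p'$ is supported below $\gamma$ and $p''$ vanishes below $\gamma$. Then
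\[
(cv)(p)=\sum_{u'}m(p',u')\,v(u'+p''),
\]
where $u'$ ranges over the elements supported below $\gamma$, and the scalars $m(p',u')$ are almost all zero for each fixed $p'$. Choose $p_0,u_0$ with $\mu=m(p_0,u_0)\ne0$, and put
\[
w_1=p_0^{\gamma,1},\qquad w_2=p_0^{\gamma,2},\qquad u=u_0^{\gamma,1}.
\]
For all $\varphi\in\Phi_\gamma$ and $z\in W_\gamma$ we have
\[
[\varphi,w_1]\,c\,[\delta_u,z]=\mu[\varphi,z],\qquad[\varphi,w_2]\,c\,[\delta_u,z]=0.
\]
Since $[\varphi,w_1]-[\varphi,w_2]\in L$, we infer that $H_\gamma\subseteq LcQ$. Now \eqref{e:comax} gives $Q=L+LcQ$, whence $c\in Lc+LcQc\subseteq LcQ$.
\end{proof}

\begin{theo}\label{t:example}
For every field $K$, the $K$-algebra $R$ has the following properties:
\begin{enumerate}
\item $R$ is right weakly regular.
\item Every right primitive factor ring of $R$ is regular.
\item $R$ is not regular.
\end{enumerate}
\end{theo}
\begin{proof}
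(1) Let $c\in L$. By Lemma \ref{l:Q} we have $c=cyc$ for some $y\in Q$. The idempotent $e=yc$ belongs to $L$, and also to $LcQ$ by Lemma \ref{l:ideal}. Hence
\[
e=e^2\in LcQL=LcL,
\]
and $c=ce\in cRcR$. If $c=\lambda+l$ with $0\ne\lambda\in K$ and $l\in L$, then $d=c-\lambda^{-1}c^2$ belongs to $L\cap cR$. By the first case $d\in dRdR\subseteq cRcR$, and again $c\in cRcR$.

(2) By \eqref{e:comax} we have $L+I_\alpha=Q$, so that $R/(R\cap I_\alpha)\simeq Q/I_\alpha$ is regular for every $\alpha$. It is therefore enough to show that a simple right $R$-module $U$ is annihilated by $L$ or by some $R\cap I_\alpha$.

Suppose that no $R\cap I_\alpha$ annihilates $U$, and fix $0\ne\xi\in U$. Then $\xi(R\cap I_\alpha)=U$, so $\xi=\xi y_\alpha$ for some $y_\alpha\in R\cap I_\alpha$. Write $y_\alpha$ as a sum of operators $[\varphi,w]$, with $w$ in a finite set $E_\alpha$ of elements of level at least $\alpha$. Let $\pi_\alpha$ be the operator of multiplication by the characteristic function of $\bigcup_{w\in E_\alpha}C_w$. Multiplication by $\delta_w$ is the operator $[\delta_w,w]$, and any two sets $C_w$ are nested or disjoint. Hence $\pi_\alpha\in Q$. Since $w*p\in C_w$ for every $p$, we also have
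\begin{equation}\label{e:support}
y_\alpha\pi_\alpha=y_\alpha.
\end{equation}

Choose $\alpha_0<\alpha_1<\cdots$ in such a way that $\alpha_{n+1}$ exceeds all the levels occurring in $E_{\alpha_n}$, and choose $\alpha<\omega_1$ above all the $\alpha_n$. If $w\in E_{\alpha_n}$, $u\in E_\alpha$ and $C_w\cap C_u\ne\emptyset$, then the level of $w$ belongs to the support of $u$. The union of the supports of the elements of $E_\alpha$ is finite, while no level occurs in two different sets $E_{\alpha_n}$. Consequently there is $\beta=\alpha_n$ such that $\pi_\alpha\pi_\beta=0$.

By \eqref{e:support} we get $y_\beta(1-\pi_\beta)=0$ and $y_\alpha\pi_\beta=0$. Thus, for every $l\in L$,
\[
l=(1-y_\beta)(1-\pi_\beta)l+(1-y_\alpha)\pi_\beta l.
\]
Both $(1-\pi_\beta)l$ and $\pi_\beta l$ belong to $L\subseteq R$, while $\xi(1-y_\beta)=0=\xi(1-y_\alpha)$. It follows that $\xi L=0$, and so $UL=\xi RL=0$.

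(3) Take distinct $w,w'\in W_0$ and put $a=[\one,w]-[\one,w']$. Then $a\one=0$, so that $a\in R$, and $a\delta_w=\one$. If we had $a=axa$ with $x\in R$, we would obtain
\[
\one=a\delta_w=axa\delta_w=ax\one\in K(a\one)=0,
\]
which is false.
\end{proof}

\begin{re}
The computation in part (3) also shows that $a\notin RaRa$, so that $R$ is not left weakly regular. We do not know whether a non-regular ring whose right primitive factor rings are all regular can be weakly regular on both sides, or can be a right $V$-ring. By Corollary \ref{c:countable} and Theorem \ref{main}, such a ring would have to be uncountable and to have a right primitive factor ring with zero socle.
\end{re}

\end{document}
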